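\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
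\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Nov}{\mathrm{Nov}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Asym}{Asym}

\begin{document}

\title{Hodge-Theoretic Mirror Symmetry for Toric Stacks with Arbitrary Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Corti, Iritani and Tseng identified the big equivariant quantum
connection of a semi-projective toric Deligne--Mumford stack with the Saito
structure of its Landau--Ginzburg mirror. We remove the semi-projectivity
hypothesis. For an arbitrary stacky fan we sew the mirrors of the affine charts
into a formal Landau--Ginzburg model, with an independent Novikov variable for
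each invariant curve, and prove the mirror isomorphism over the field of
equivariant parameters. The construction also applies to GKM manifolds.
Inverting the equivariant parameters is unavoidable in general, but is
unnecessary when the fan has convex support. We also prove convergence for
every fan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\frX$ be a toric Deligne--Mumford stack with fan $\Sigma$ and torus $\T$.
Coates, Corti, Iritani and Tseng \cite[Theorem 1.1]{CCIT} proved that, if $\frX$
is semi-projective, then its big equivariant quantum connection is isomorphic to
the Saito structure of a Landau--Ginzburg model. This structure consists of a
twisted de Rham cohomology group with its Gauss--Manin connection, grading and
higher residue pairing. In this paper we prove such an isomorphism with no
hypothesis on the fan.

Semi-projectivity means that the support $|\Sigma|$ is convex of full dimension
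and carries a strictly convex piecewise linear function. Both conditions are
needed even to state the theorem of \cite{CCIT}. If $\Sigma$ is complete but not
projective, then a non-zero effective curve is numerically trivial, and the usual
Novikov ring does not exist. If $|\Sigma|$ is not convex, then the monomials
indexed by its lattice points do not span a ring, and the quantum product can
have poles in the equivariant parameters. Equivariant Gromov--Witten invariants,
on the other hand, are defined for every fan by localization. They take values in
the fraction field $\K$ of $R_\T=H^*_\T(\mathrm{pt},\C)$, and one can use a
separate Novikov variable $Q_\rho$ for each compact invariant curve $C_\rho$.

We describe our mirror first for a toric manifold of dimension $n$. To a fixed
point $\sigma$ with tangent weights $u_0,\dots,u_{n-1}$ we attach an affine
$n$-space with the potential
\[
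F_\sigma=y_\sigma+\sum_i\,(w_i-u_i\log w_i),
\]
and we delete the co-ordinate subspaces of codimension two. Suppose that $C_\rho$
joins $\sigma$ to $\sigma'$, has tangent weight $u_0$ at $\sigma$, and has normal
bundle $\bigoplus_{j\ge1}\cO(a_j)$. We join the two affine spaces along the
divisors $w_0=0$ and $w_0'=0$, and smooth the double locus by the equation
\begin{equation}\label{eq:sew}
w_0\,w_0'\prod_{j\ge1}w_j^{a_j}
=Q_\rho\exp\left(\frac{w_0-w_0'+y_\sigma-y_{\sigma'}}{u_0}\right).
\end{equation}
This equation says exactly that $F_{\sigma'}=F_\sigma+u_0\log Q_\rho$. We obtain
a formal scheme $Y$ over $\K[\![Q,y]\!]$, in general not affine, on which the
$dF_\sigma$ form a global logarithmic one-form $dF$. The construction for stacks
is in \S\ref{subsec:LG}. The Gauss--Manin system is the hypercohomology
\[
\GM(F)=\mathbb{H}^n\bigl(Y,(\Omega^\bullet_Y[z],\,zd+dF\wedge)\bigr).
\]

\begin{theorem}[see Theorems \ref{thm:main} and \ref{thm:GKM}]\label{thm:A}
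Let $\frX$ be any toric Deligne--Mumford stack. Under an invertible mirror map,
the Saito structure of $(Y,F)$ is isomorphic over $\K[z][\![Q,y]\!]$ to the big
equivariant quantum connection of $\frX$, with its grading and Poincar\'e
pairing. The same holds for every GKM manifold, once the de Rham complex is
twisted by an orientation local system.
\end{theorem}

The isomorphism is polynomial in $z$ to each order in $(Q,y)$, as it is in
\cite{CCIT}. This matters, because after completion at $z=0$ the module $\GM(F)$
sees only the critical points of $F$. The sewing is detected at the values
$z=-u_0/d$, $d=1,2,\dots$, where $e^{F/z}$ is single-valued around the vanishing
circle of \eqref{eq:sew}. We show that it imposes there the same conditions as
the $d$-fold covers of $C_\rho$ impose in Gromov--Witten theory.

We prove Theorem \ref{thm:A} for a class of models that also contains those of
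\cite{CCIT}. Example \ref{ex:pole} shows that $\K$ cannot be replaced by $R_\T$
in general. For fans with convex support we deduce the theorem in its original
form, over a suitable quotient of $\C[\![Q]\!]$.

\begin{theorem}[see Theorem \ref{thm:convex}]
If $|\Sigma|$ is convex, then $\frX$ has an affine mirror that does not depend on
the equivariant parameters, apart from the logarithmic term of the potential. Its
mirror map and mirror isomorphism are defined over $R_\T$. For semi-projective
$\frX$ this specializes to \cite[Theorem 1.1]{CCIT}.
\end{theorem}

The last section concerns convergence.

\begin{theorem}[see Theorem \ref{thm:conv}]
For every toric Deligne--Mumford stack, the mirror map in Theorem \ref{thm:A} and
the big equivariant quantum product converge near the large radius limit, for
equivariant parameters outside a finite union of real hypersurfaces.
\end{theorem}

\begin{remark}
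We record what is taken from earlier work.

(1) Givental's mirror theorem \cite{Giv:toric} has been extended to big
equivariant quantum cohomology, to stacks, and to global mirror families
\cite{Iri:big,CCIT:mirror,CCIT,Iri:global}, always for semi-projective targets.
Gonz\'alez and Woodward \cite{GW} raised the possibility of quantum cohomology
for non-projective toric varieties. We use the results of \cite{CCIT} only for
the affine charts of $\frX$.

(2) For Gromov--Witten invariants defined by localization, including those that
record the degree on each invariant curve, see Li--Liu--Liu--Zhou \cite{LLLZ},
Liu \cite{Liu} and Liu--Sheshmani \cite{LS}. The fixed point recursion is due to
Givental \cite{Giv:toric,Giv:elliptic}, and was developed further by Brown
\cite{Brown} and in \cite{CCIT:mirror}. Proposition \ref{pro:A} is a linear form
of it, with the same proof. What is new here is the mirror side.

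(3) Building a mirror away from codimension two, with a smoothing parameter for
each wall, is an idea from the Gross--Siebert programme \cite{GHK,GHS}. The
functions $\vartheta_k$ of \S\ref{sec:convex} are the simplest of the theta
functions used there. In that programme a consistency condition in codimension
two produces global functions. Our sewing is dictated by the equivariant
potential, and needs no such condition.

(4) Convergence for GKM manifolds is the subject of recent work of Milanov
\cite{Milanov}. We claim novelty in \S\ref{sec:conv} only for stacks outside the
range of \cite{CCIT,Milanov}. Integral structures are not treated in this paper.
\end{remark}

\section{Toric stacks}

In this section we fix notation and introduce the rational functions that occur
on both sides of the mirror isomorphism.

\subsection{Fixed points and invariant curves}
Let $\frX$ be the toric stack \cite{BCS} defined by a finitely generated abelian
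group $\bN$ of rank $n\ge1$, a finite simplicial fan $\Sigma$ in $\bN_\R$, and
elements $b_1,\dots,b_m\in\bN$ that span the rays. We identify a cone with a
subset of $\{1,\dots,m\}$. The letter $\sigma$ always denotes an $n$-dimensional
cone, or the corresponding fixed point. We assume that there is one, since
otherwise the localized cohomology is zero.

Let $\chi\in\bN\otimes\K$ be the tautological equivariant parameter. For
$k\in\bN$ write
\[
\chi=\sum_{i\in\sigma}u_i^\sigma b_i,\qquad
k=\sum_{i\in\sigma}k_i^\sigma b_i\qquad\text{in }\bN\otimes\K,
\]
and put $u_i^\sigma=k_i^\sigma=0$ for $i\notin\sigma$. Then $u_i^\sigma$ is the
restriction to $\sigma$ of the class $u_i$ of the $i$th toric divisor $D_i$. The
chart at $\sigma$ is $\frX_\sigma=[\C^n/\bN(\sigma)]$, where
$\bN(\sigma)=\bN/\sum_{i\in\sigma}\Z b_i$. The elements $v$ with
$0\le v_i^\sigma<1$ form a set $\Bx(\sigma)$ of representatives for
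$\bN(\sigma)$. Restriction to the fixed points gives an orthogonal decomposition
\[
H:=H^*_{\CR,\T}(\frX)\otimes_{R_\T}\K=\bigoplus_\sigma H_\sigma,\qquad
H_\sigma=H^*_{\CR,\T}(\frX_\sigma)\otimes_{R_\T}\K
=\bigoplus_{k\in\bN(\sigma)}\K\,\unit_{\sigma,k}.
\]
We write $\alpha|_\sigma$ for the component of $\alpha$ in $H_\sigma$, and
$\alpha|_{\sigma,k}$ for the coefficient of $\unit_{\sigma,k}$. The age of
$\unit_{\sigma,k}$ is the sum of the fractional parts $\langle k_i^\sigma\rangle$.

\begin{notation}
Let $\rho$ be a facet of $\sigma$. We call $\rho$ \emph{inner} if it is a facet
of a second cone $\sigma'$, and \emph{outer} otherwise. Once $(\sigma,\rho)$ is
fixed, we write $b_0$ for the generator of $\sigma$ outside $\rho$, and $b_{0'}$
for that of $\sigma'$. Let $\pi\colon\bN\to\Z$ be the surjection that vanishes on
$\rho$ and is positive on $b_0$, and put
\[
r=\pi(b_0),\qquad\kappa=\pi(\chi)=r\,u_0^\sigma,\qquad
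z_d=-\kappa/d\quad(d=1,2,\dots).
\]
An inner facet gives a curve $C_\rho\cong\PP^1$ in the coarse moduli space, with
tangent weight $\kappa$ at $\sigma$. Exchanging $\sigma$ and $\sigma'$ changes
the signs of $\pi$ and $\kappa$.
\end{notation}

\subsection{Gamma factors}
For $a\in\Q$ put
\[
\gamma(u,a)=\frac{\prod_{c\le0}(u+cz)}{\prod_{c\le-a}(u+cz)},
\qquad c\equiv-a\bmod\Z.
\]
Thus $\gamma(u,a)=1$ for $0\le a<1$, and
\begin{equation}\label{eq:gamma}
\gamma(u,a+1)=(u-az)\,\gamma(u,a).
\end{equation}
Set $\Gamma_\sigma(k)=\prod_{i\in\sigma}\gamma(u_i^\sigma,k_i^\sigma)\in\K(z)$.
Its poles are simple, because the weights $u_i^\sigma$, $i\in\sigma$, are
pairwise linearly independent.

Let $\rho$ be inner and let $\pi(k)=-d<0$. Then $\Gamma_{\sigma'}(k)$ is finite
and non-zero at $z_d$, and we define
\begin{equation}\label{eq:C}
C_{\sigma\rho}(k)=\Res_{z=z_d}\frac{\Gamma_\sigma(k)}{\Gamma_{\sigma'}(k)}.
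\end{equation}
Since $\pi(\chi-z_dk)=0$, we have
\begin{equation}\label{eq:match}
u_i^\sigma-k_i^\sigma z_d=u_i^{\sigma'}-k_i^{\sigma'}z_d\qquad\text{for all }i.
\end{equation}
By \eqref{eq:gamma}, therefore, $C_{\sigma\rho}(k)$ depends only on $k$ modulo
$\sum_{j\in\rho}\Z b_j$. For two elements with the same value of $\pi$,
congruence modulo this subgroup is equivalent to equality in $\bN(\sigma)$, and
also to equality in $\bN(\sigma')$.

Put $\delta_i=k_i^{\sigma'}-k_i^\sigma=d\,(D_i\cdot C_\rho)$. Equation
\eqref{eq:match} gives
\begin{equation}\label{eq:Cprod}
C_{\sigma\rho}(k)=\frac rd\prod_{i\in\sigma\cup\sigma'}
\frac{\prod'_{c\le0}(u_i^\sigma+cz_d)}{\prod'_{c\le\delta_i}(u_i^\sigma+cz_d)},
\qquad c\equiv-k_i^\sigma\bmod\Z,
\end{equation}
where the prime means that zero factors are omitted. The constant $r/d$ is the
residue of $1/(u_0^\sigma+(d/r)z)$.

\section{Toric Gromov--Witten theory}

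In this section we describe the fundamental solution of the quantum connection by
conditions attached to fixed points and invariant curves.

\subsection{The quantum connection}
The image of a $\T$-fixed twisted stable map is a cycle $\sum d_\rho C_\rho$, and
the fixed maps with a given cycle and number of markings form a proper stack. We
define genus-zero invariants $\langle\cdots\rangle_{\mathbf d}\in\K$, with
$\mathbf d=(d_\rho)$, by applying the virtual localization formula to this stack
\cite{GP,Liu,LS}. Forgetful and gluing morphisms preserve the image cycle. Hence
the string, dilaton and divisor equations, the WDVV equation and the topological
recursion relations hold for these invariants. Whenever the usual Novikov ring
exists, the usual theory is recovered by sending $Q_\rho$ to $Q^{[C_\rho]}$.

We obtain a quantum product $\star_\tau$ on $H[\![Q,\tau]\!]$, where $\tau\in H$,
and a fundamental solution
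\[
M(\tau,z)\alpha=\alpha+\sum_{\mathbf d,l,a}\frac{Q^{\mathbf d}}{l!}
\Bigl\langle\alpha,\tau^{\otimes l},\frac{T_a}{z-\psi}\Bigr\rangle_{\mathbf d}T^a.
\]
Here $\{T_a\}$ and $\{T^a\}$ are dual bases. As in \cite[Proposition 3.1]{CCIT},
the relations just listed give
\begin{equation}\label{eq:M}
\begin{gathered}
z\,\partial_\alpha M=M\circ(\alpha\,\star_\tau),\qquad
\Bigl(z\sum_\rho(\xi\cdot C_\rho)Q_\rho\frac{\partial}{\partial Q_\rho}+\xi\Bigr)M
=M\circ(\xi\,\star_\tau),\\
\bigl(M(\tau,-z)\alpha,M(\tau,z)\beta\bigr)=(\alpha,\beta),
\end{gathered}
\end{equation}
for $\alpha,\beta\in H$ and $\xi\in H^2_\T(\frX,\C)$. We write $M_\sigma(t,z)$,
with $t\in H_\sigma$, for the fundamental solution of $\frX_\sigma$. Its
coefficients are polynomials in $z^{-1}$.

\begin{notation}
From now on $\Lambda$ is a complete noetherian local $\K$-algebra with maximal
ideal $\m$ and residue field $\K$, equipped with an element $Q_\rho\in\m$ for
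each inner facet. For a $\K$-vector space $E$ put
$E_\Lambda=\varprojlim_p E\otimes_\K\Lambda/\m^p$. The \emph{polynomial part} of
an element of $H(z)_\Lambda$ is taken in its expansion at $z=\infty$.
\end{notation}

\subsection{The fixed point recursion}
For $t=(t_\sigma)\in H\otimes\m$, let $\cT(t)$ be the $\K[z]_\Lambda$-module of
all $g\in H(z)_\Lambda$ with the following properties.
\begin{itemize}
\item[(C1)] Away from $0$ and $\infty$, the function $g|_{\sigma,k}$ has at most
simple poles. They lie at points $z_d$ attached to inner facets $\rho$ of
$\sigma$ for which the class $k$ has a representative with $\pi(k)=-d$.
\item[(C2)] For such a representative,
$\Res_{z=z_d}g|_{\sigma,k}=Q_\rho^d\,C_{\sigma\rho}(k)\,g|_{\sigma',k}(z_d)$.
\item[(C3)] The Laurent expansion of $g|_\sigma$ at $z=0$ lies in
$M_\sigma(t_\sigma,z)\,H_\sigma[\![z]\!]_\Lambda$.
\end{itemize}
The right-hand side of (C2) makes sense by (C1), since $z_d$ is a positive
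multiple of a tangent weight at $\sigma'$.

\begin{proposition}\label{pro:A}
There is a formal map $\tau\mapsto t(\tau)$ over $\K[\![Q]\!]$, equal to the
identity at $Q=0$, such that
\[
\cT(t(\tau))=M(\tau,z)\,H[z]_\Lambda\qquad\text{for all }\tau\in H\otimes\m.
\]
This map is a bijection of $H\otimes\m$. An element of $\cT(t)$ is determined by
its polynomial part.
\end{proposition}

\begin{proof}
Let $J=zM(\tau,z)\unit=z\unit+\tau+\cdots$, so that $M\alpha=\partial_\alpha J$.
Apart from the first two terms, $J|_{\sigma,k}$ is a sum over fixed maps whose
last marking goes to $\sigma$ with monodromy $-k$.

Suppose first that this marking lies on a component $E$ that covers $C_\rho$,
with degree $d$ on coarse spaces. Such covers are classified in
\cite[\S3.5]{CCIT:mirror} and \cite{Liu}. One exists precisely when $k$ has a
representative with $\pi(k)=-d$. It is then unique, its monodromy at the other
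end is the class of $k$ in $\bN(\sigma')$, and its automorphism group has order
$d\,|\bN(\sigma)|/r$. The class $\psi$ equals $z_d$.

The pull-back of $\cO(D_i)$ to $E$ has degree $\delta_i$, and at the marking it
has weight $u_i^\sigma$ and age $\langle-k_i^\sigma\rangle$. The weights of its
cohomology are therefore $u_i^\sigma+cz_d$ with $c\equiv-k_i^\sigma$, where
$0\le c\le\delta_i$ for $H^0$ and $\delta_i<c<0$ for $H^1$. Restricting the dual
basis to $(\sigma,k)$ contributes $|\bN(\sigma)|$ times the product of those
$u_i^\sigma$, $i\in\sigma$, for which $k_i^\sigma\in\Z$. By the Euler sequence
and \eqref{eq:Cprod}, the component $E$ contributes
$Q_\rho^dC_{\sigma\rho}(k)/(z-z_d)$ in total. The coarse tangent line at its
other end has weight $z_d$, so the configurations attached there sum to
$J|_{\sigma',k}(z_d)$. The terms $z\unit$ and $\tau$ account for a bare end and a
marked end respectively.

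If the marking lies on a contracted component, then $\psi$ is nilpotent and the
only pole is at $z=0$. Thus $J$ satisfies (C1) and (C2), and so do its
derivatives $M\alpha$.

Let $\mathbf t_\sigma(z)$ be the sum of $\tau|_\sigma$ and all terms of the first
kind. The markings and trees attached to a contracted component sum to insertions
of $\mathbf t_\sigma(-\psi)$. Hence the expansion of $J|_\sigma$ at $z=0$ is the
point with input $\mathbf t_\sigma$ on the Givental cone of $\frX_\sigma$, with
the sign of $z$ reversed. The tangent space at any point of this cone is
$M_\sigma(t_\sigma,z)H_\sigma[\![z]\!]$ for a unique $t_\sigma$, and $t_\sigma$
equals the input if the latter is independent of $z$
\cite{Giv:symp}, \cite[Proposition B.4]{CCIT:twisted}. This defines $t(\tau)$ and
shows that $M(\tau,z)H[z]_\Lambda\subset\cT(t(\tau))$. As $t(\tau)=\tau$ at
$Q=0$, successive approximation shows that $t$ is bijective.

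Suppose that $g\in\cT(t)$ has zero polynomial part and vanishes modulo $\m^p$.
Modulo $\m^{p+1}$ it has no pole at $z\ne0$, by (C2), and none at $z=0$, by (C3).
It therefore vanishes modulo $\m^{p+1}$, and so $g=0$. Finally, $M\equiv1$ modulo
$\m$, so every polynomial part occurs in $M(\tau,z)H[z]_\Lambda$. The inclusion
above is thus an equality.
\end{proof}

\section{The Gauss--Manin system and the mirror isomorphism}

In this section we construct the mirror, and show that its Gauss--Manin system
satisfies (C1)--(C3). All constructions are made modulo $\m^p$ and then passed to
the limit. In the proofs of Lemma \ref{lem:glue} to Proposition \ref{pro:vertex}
we may accordingly assume that $\m$ is nilpotent.

\subsection{Landau--Ginzburg models}\label{subsec:LG}
Let $Y_\sigma$ be the complement in $\Spec\K[\bN\cap\sigma]$ of the orbits of
codimension at least two. It is the union of $\Spec\K[\bN]$ and of disjoint
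divisors $Z_\rho=\Spec\K[\Ker\pi]$, one for each facet. Let $Y_0$ be obtained by
joining $Y_\sigma$ to $Y_{\sigma'}$ along $Z_\rho$ for every inner facet. We
deform $Y_0$ using three kinds of rings.

The \emph{vertex ring} is $\cO_\sigma=\K[\bN]_\Lambda$, with monomials $x^k$. Let
$\partial_i$, for $i\in\sigma$, be the derivation $x^k\mapsto k_i^\sigma x^k$,
and put
\[
f_\sigma^0=\sum_{i\in\sigma}x^{b_i},\qquad
\chi\cdot\log x=\sum_{i\in\sigma}u_i^\sigma\log x^{b_i},\qquad
F^0_\sigma=f^0_\sigma-\chi\cdot\log x.
\]

For a facet $\rho$ of $\sigma$, choose $e\in\bN$ with $\pi(e)=1$. The ring of the
punctured formal neighbourhood of $Z_\rho$ is
$\cO_{\sigma\rho}=\K[\Ker\pi](\!(x^e)\!)_\Lambda$. It contains $\cO_\sigma$.

The \emph{neck ring} is
\[
\cO_\rho=\K[\Ker\pi][\![X,X']\!]_\Lambda/(XX'-Q_\rho)\quad(\rho\text{ inner}),
\qquad
\cO_\rho=\K[\Ker\pi][\![X]\!]_\Lambda\quad(\rho\text{ outer}).
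\]
We write its monomials as $X_\sigma^k$ for $\pi(k)\ge0$ and $X_{\sigma'}^k$ for
$\pi(k)\le0$. Here $X=X_\sigma^e$, $X'=X_{\sigma'}^{-e}$, and the two notations
agree on $\Ker\pi$. After inverting $X$ we have
\begin{equation}\label{eq:neck}
X_{\sigma'}^k=Q_\rho^{-\pi(k)}X_\sigma^k\qquad\text{for }\pi(k)\le0.
\end{equation}
The neck carries the potential
$F_\rho=\sum_{j\in\rho}X_\sigma^{b_j}-\chi\cdot\log X_\sigma$. Using $\sigma'$ in
place of $\sigma$ adds the constant $\kappa\log Q_\rho$.

\begin{definition}\label{def:LG}
A \emph{Landau--Ginzburg model} for $\frX$ over $\Lambda$ consists of elements
$f_\sigma\in\cO_\sigma$ and homomorphisms
$h_{\sigma\rho}\colon\bN\to\cO_{\sigma\rho}$ such that:
\begin{itemize}
\item[(a)] $f_\sigma\equiv f_\sigma^0$ and
$h_{\sigma\rho}(k)\equiv-\pi(k)\,x^{b_0}/\kappa$ modulo $\m$;
\item[(b)] the substitution
$\varphi_{\sigma\rho}\colon X_\sigma^k\mapsto x^k\exp h_{\sigma\rho}(k)$ carries
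$F_\rho$ to $F_\sigma:=f_\sigma-\chi\cdot\log x$.
\end{itemize}
\end{definition}

By (a), each $\varphi_{\sigma\rho}$ is an isomorphism of Laurent series rings.
Any collection $f_\sigma\equiv f_\sigma^0$ extends to a model, for we may take
\begin{equation}\label{eq:h}
h_{\sigma\rho}(k)=-\frac{\pi(k)}{\kappa}\Bigl(f_\sigma-\sum_{j\in\rho}x^{b_j}\Bigr).
\end{equation}
The \emph{standard model} is the model over $\K[\![Q,y]\!]$ given by \eqref{eq:h}
and
\begin{equation}\label{eq:std}
f_\sigma=f_\sigma^0+\sum_{v\in\Bx(\sigma)}y_{\sigma,v}\,x^v,
\end{equation}
where the $Q_\rho$ and $y_{\sigma,v}$ are independent variables. This is the
mirror in Theorem \ref{thm:A}. For a manifold, its equation $XX'=Q_\rho$ is
\eqref{eq:sew}.

\begin{lemma}\label{lem:glue}
The rings $\cO_\sigma$ and $\cO_\rho$ glue along the $\varphi_{\sigma\rho}$ to a
formal scheme $Y$, flat over $\Lambda$, with special fibre $Y_0$. Their relative
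logarithmic forms glue to a complex $\Omega^\bullet_Y$ of locally free sheaves,
and the differentials of the potentials glue to a section $dF$ of $\Omega^1_Y$.
\end{lemma}

\begin{proof}
For an inner facet, let $A_\rho$ be the kernel of the difference map
\[
\cO_\sigma\oplus\cO_{\sigma'}\oplus\cO_\rho\longrightarrow
\cO_{\sigma\rho}\oplus\cO_{\sigma'\rho}.
\]
For an outer facet omit $\sigma'$. Modulo $\m$ the substitutions are isomorphisms
of power series rings that restrict to the identity on $Z_\rho$. So modulo $\m$
this map is surjective, and its kernel is the co-ordinate ring of the open subset
of $Y_0$ formed by $Z_\rho$ and the adjacent tori. All terms are flat over
$\Lambda$. Hence the map is surjective, and $A_\rho$ is a flat deformation of
that ring. The map from $\Spec(\cO_\sigma\oplus\cO_{\sigma'})$ to
$\Spec A_\rho\setminus Z_\rho$ is an isomorphism, because it is one modulo $\m$.
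We glue the $\Spec A_\rho$ along these open sets.

On each piece the logarithmic one-forms are the free module on $\bN\otimes\K$,
through $k\mapsto d\log x^k$ or $k\mapsto d\log X^k_\sigma=d\log X^k_{\sigma'}$.
The same argument glues their exterior powers to flat lifts of the free modules
of logarithmic forms on the charts of $Y_0$. The last assertion is Definition
\ref{def:LG}(b).
\end{proof}

\subsection{The Saito structure}\label{subsec:Saito}
Put $\cK=(\Omega_Y^\bullet[z],zd+dF\wedge)$, and define
\[
\GM(F)=\varprojlim_p\mathbb H^n(Y,\cK/\m^p\cK).
\]
Orient $\bN$ and let
$\vol=|\bN_{\rm tor}|^{-1}d\log x_1\wedge\dots\wedge d\log x_n$, where the $x_i$
correspond to an oriented basis of $\bN/\bN_{\rm tor}$. We write $\vol_X$ for the
same form in the neck co-ordinates. We shall see that a class in $\GM(F)$ is
determined by its restrictions to the vertex charts, so it suffices to define the
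remaining structures there.

\emph{Connection.} Let $\xi\in H^2_\T(\frX,\C)$, and let $\partial$ be a
continuous $\K$-linear derivation of $\Lambda$ with
$\partial Q_\rho=(\xi\cdot C_\rho)Q_\rho$. For the standard model this includes
$\partial=\partial/\partial y_{\sigma,v}$ with $\xi=0$. Set
\[
\nabla_{\partial,\xi}(a\,\vol)
=\bigl(\partial a+z^{-1}(\partial f_\sigma+\xi|_\sigma)\,a\bigr)\vol.
\]
The term $\xi|_\sigma$ accounts for the constants $\kappa\log Q_\rho$ by which
the potentials differ, since
$\xi|_\sigma-\xi|_{\sigma'}=\kappa\,(\xi\cdot C_\rho)$.

\emph{Grading.} Let $\cE$ be a continuous derivation of $\Lambda$ that extends
the Euler derivation of $\K$ and satisfies
$\cE Q_\rho=(c_1(\frX)\cdot C_\rho)Q_\rho$. We call the model \emph{homogeneous}
if $(\cE+\sum_i\partial_i)f_\sigma=f_\sigma$ for all $\sigma$, and then set
\[
\Gr^{\rm B}(a\,\vol)=\bigl(z\partial_z+\cE+\textstyle\sum_i\partial_i\bigr)(a)\,\vol.
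\]
The standard model is homogeneous, with $\deg y_{\sigma,v}=1-\sum_iv_i^\sigma$.
We write $\Gr^{\rm A}$ for the operator on $H(z)_\Lambda$ that acts on the
coefficient of $\unit_{\sigma,k}$ as $z\partial_z+\cE$ plus the age.

\emph{Pairing.} The critical points of $F_\sigma^0$ over $\overline\K$ are the
$|\bN(\sigma)|$ solutions of $x^{b_i}=u_i^\sigma$. They are non-degenerate, and
so deform uniquely to critical points $p$ of $F_\sigma$. Let $\Asym_p(\Omega)$ be
the formal stationary phase expansion of $\int e^{F/z}\Omega$ at $p$, divided by
$e^{F(p)/z}(-2\pi z)^{n/2}$. As in \cite[\S6.2]{CCIT}, the higher residue pairing
is
\[
P(\Omega_1,\Omega_2)=\sum_p\Asym_p(\Omega_1)\big|_{z\to-z}\,\Asym_p(\Omega_2).
\]
It does not depend on the co-ordinates. We write $P_\sigma$ for the sum over the
critical points in the chart $\sigma$.

\subsection{Solution and freeness}
Define a $\K[z^{\pm1}]_\Lambda$-linear map, an algebraic Mellin transform, by
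\[
\Mel_\sigma(x^k\vol)=\Gamma_\sigma(k)\,\unit_{\sigma,k}\in H_\sigma(z).
\]
By \eqref{eq:gamma} it annihilates the image of $zd+dF_\sigma^0\wedge$. Therefore
\[
\Loc_\sigma(\Omega)=\Mel_\sigma\bigl(e^{(f_\sigma-f_\sigma^0)/z}\,\Omega\bigr)
\]
is defined on $H^n(\cK(\cO_\sigma))$. We obtain the \emph{localization map}
$\Loc=(\Loc_\sigma)\colon\GM(F)\to H(z)_\Lambda$. Directly from the definitions,
\begin{equation}\label{eq:Loc}
\Loc_\sigma\circ\nabla_{\partial,\xi}=(\partial+z^{-1}\xi|_\sigma)\circ\Loc_\sigma,
\qquad
\Loc_\sigma\circ\Gr^{\rm B}=\Gr^{\rm A}\circ\Loc_\sigma.
\end{equation}

\begin{proposition}\label{pro:free}
The module $\GM(F)$ is free over $\K[z]_\Lambda$, and $\Loc$ induces an
isomorphism $\GM(F)/\m\GM(F)\cong H[z]$. Each $\Loc_\sigma$ is injective on
$H^n(\cK(\cO_\sigma))$.
\end{proposition}

\begin{proof}
First let $\Lambda=\K$. On $Y_\sigma$ the complex $\cK$ is the Koszul complex of
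the operators $z\partial_i+x^{b_i}-u_i^\sigma$. On $Z_\rho$ the operator with
index $0$ acts as the unit $-u_0^\sigma$, so $\cK|_{Z_\rho}$ is acyclic. The
normalization sequence of $Y_0$ then gives
$\mathbb H^*(Y_0,\cK)=\bigoplus_\sigma\mathbb H^*(Y_\sigma,\cK)$.

Let $B=\K[\bN]$, and let $B_i\subset B$ be spanned by the $x^k$ with
$k_i^\sigma\ge0$. The complexes $\cK(B)$ and $\cK(B_i)$ are direct sums, over
$v\in\bN(\sigma)$, of tensor products over $\K[z]$ of two-term complexes
\[
\bigoplus_a\K[z]\,\epsilon_a\longrightarrow\bigoplus_a\K[z]\,\epsilon_a,\qquad
\epsilon_a\longmapsto\epsilon_{a+1}-(u_j^\sigma-az)\,\epsilon_a.
\]
Here $j\in\sigma$, and $a$ runs through $v_j^\sigma+\Z$, subject to $a\ge0$ in
the $i$th factor of $\cK(B_i)$. This map is injective. Its cokernel is an
increasing union of free modules of rank one, and
$\epsilon_a\mapsto\gamma(u_j^\sigma,a)$ embeds it in $\K(z)$. In particular the
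cokernel is flat.

Hence $\cK(B)$ and $\cK(B_i)$ have cohomology only in degree $n$. The map
$\Mel_\sigma$ identifies $H^n(\cK(B))$ with the vectors whose $v$th component has
at most simple poles, located at
\begin{equation}\label{eq:poles}
u_j^\sigma+cz=0,\qquad j\in\sigma,\quad c>0,\quad c\equiv-v_j^\sigma\bmod\Z.
\end{equation}
It identifies $H^n(\cK(B_i))$ with the vectors that have no such pole with $j=i$.
The boundary divisors of $Y_\sigma$ are affine and disjoint, so
$\mathbb H^*(Y_\sigma,\cK)$ is computed by the complex
\[
H^n(\cK(B))\longrightarrow\bigoplus_{i\in\sigma}H^n(\cK(B))/H^n(\cK(B_i))
\]
in degrees $n$ and $n+1$. By partial fractions this map is surjective with kernel
$H_\sigma[z]$. Thus $\mathbb H^*(Y_0,\cK)$ equals $H[z]$, placed in degree $n$.

For general $\Lambda$, filter $\cK$ by the powers of $\m$. By flatness the graded
pieces are $(\cK/\m\cK)\otimes\m^p/\m^{p+1}$, and their cohomology lies in degree
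$n$. So $\mathbb H^n(Y,\cK)$ has a filtration with graded pieces
$H[z]\otimes\m^p/\m^{p+1}$, and any lift of a basis of $H[z]$ is a basis. The
same filtration on $\cK(\cO_\sigma)$ shows that $\Loc_\sigma$ is injective.
\end{proof}

\begin{lemma}\label{lem:Cartan}
Let $\eta$ be a continuous $\Lambda$-algebra automorphism of $\cO_\sigma$ or
$\cO_{\sigma\rho}$ that is the identity modulo $\m$. For every $n$-form $\Omega$,
the form $e^{(\eta F^0_\sigma-F^0_\sigma)/z}\eta\Omega-\Omega$ lies in the image
of $zd+dF^0_\sigma\wedge$ once $z$ is inverted.
\end{lemma}

\begin{proof}
Write $\eta=\exp V$ for a vector field $V\equiv0$ modulo $\m$. The first term is
$\exp(L_V+z^{-1}V(F_\sigma^0))\,\Omega$. By Cartan's formula, the operator in the
exponent acts on $n$-forms as $(d+z^{-1}dF_\sigma^0\wedge)\circ\iota_V$.
\end{proof}

\subsection{The contribution of a neck}
The next proposition is the main step of the proof.

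\begin{proposition}\label{pro:neck}
Every element in the image of $\Loc$ satisfies {\rm(C1)} and {\rm(C2)}.
\end{proposition}

\begin{proof}
Fix $(\sigma,\rho)$, a non-zero integer $s$, and a class $v\in\bN(\sigma)$ that
has a representative on which $\pi$ equals $s$. Define a functional on $n$-forms
by
\[
\ell(\Omega)=
\begin{cases}
\Res_{z=\kappa/s}\Mel_\sigma(\Omega)|_{\sigma,v}&\text{if }s<0,\\[2pt]
\Mel_\sigma(\Omega)|_{\sigma,v}\,(\kappa/s)&\text{if }s>0.
\end{cases}
\]
It satisfies $\ell(z\Omega)=(\kappa/s)\,\ell(\Omega)$.

Let $k$ have class $v$ and suppose that $\pi(k)>s$. At $z=\kappa/s$ the factor
$\gamma(u_0^\sigma,k_0^\sigma)$ is regular if $s<0$, and vanishes if $s>0$. The
other factors of $\Gamma_\sigma(k)$ are regular there, so $\ell(x^k\vol)=0$.
Thus $\ell$ extends continuously to forms with coefficients in
$\cO_{\sigma\rho}[z^{\pm1}]$, although $\Mel_\sigma$ itself does not. By
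continuity the extension annihilates the image of $zd+dF_\sigma^0\wedge$.

We claim that
\begin{equation}\label{eq:claim}
\ell\Bigl(e^{(f_\sigma-f_\sigma^0)/z}\,\varphi_{\sigma\rho}(X_\sigma^k\vol_X)\Bigr)=
\begin{cases}\ell(x^k\vol)&\text{if }\pi(k)=s,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\varphi^0$ be the substitution
$X_\sigma^k\mapsto x^k\exp(-\pi(k)x^{b_0}/\kappa)$, which carries $F_\rho$ to
$F_\sigma^0$. Then $\varphi_{\sigma\rho}=\eta\circ\varphi^0$, where $\eta$ is the
identity modulo $\m$ and $\eta F^0_\sigma=F_\sigma$. By Lemma \ref{lem:Cartan},
the left-hand side of \eqref{eq:claim} equals
$\ell(\varphi^0(X_\sigma^k\vol_X))$.

The vector field $X_\sigma^l\mapsto\pi(l)X_\sigma^l$ preserves $\vol_X$ and sends
$F_\rho$ to $-\kappa$. Hence $(z\pi(k)-\kappa)X_\sigma^k\vol_X$ lies in the image
of $zd+dF_\rho\wedge$, which proves the claim when $\pi(k)\ne s$. If $\pi(k)=s$,
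then $\varphi^0(X_\sigma^k\vol_X)$ is $x^k\vol$ plus terms on which $\pi>s$, and
these are annihilated by $\ell$. This proves \eqref{eq:claim}.

Now represent a class $\Omega\in\GM(F)$ by an $n$-form on the affine chart
$\Spec A_\rho$. On the neck this form is
\[
\Bigl(\sum_{\pi(l)\ge0}a_l(z)X_\sigma^l+\sum_{\pi(l)<0}a_l(z)X_{\sigma'}^l\Bigr)\vol_X.
\]
The non-zero poles of $\Loc_\sigma(\Omega)$ are simple and are among those in
\eqref{eq:poles}. In the component $k$, the ones with $j=0$ are the points $z_d$
for which $k$ has a representative with $\pi(k)=-d$. If $\rho$ is outer then the
second sum is absent, and \eqref{eq:claim} with $s=-d$ shows that the residue is
zero. This proves (C1).

If $\rho$ is inner, apply \eqref{eq:claim} at $\sigma$ with $s=-d$, using
\eqref{eq:neck}, and at $\sigma'$ with $s=d$. Both functionals are taken at
$z=z_d$, and we get
\begin{align*}
\Res_{z=z_d}\Loc(\Omega)|_{\sigma,k}
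&=Q_\rho^d\sum_l a_l(z_d)\,\Res_{z=z_d}\Gamma_\sigma(l),\\
\Loc(\Omega)|_{\sigma',k}(z_d)&=\sum_l a_l(z_d)\,\Gamma_{\sigma'}(l)\big|_{z=z_d}.
\end{align*}
Both sums are finite and run over $l\in k+\sum_{j\in\rho}\Z b_j$. The function
$C_{\sigma\rho}$ of \eqref{eq:C} is constant on this coset, so (C2) follows.
\end{proof}

\subsection{The contribution of a vertex}
We use the following case of \cite[Theorems 4.28 and 6.11, Remark 4.30]{CCIT}. It
is obtained by taking the affine stack $\frX_\sigma$, unfolding by $\Bx(\sigma)$,
and setting the parameters attached to the rays equal to $1$. The localization
map of \cite{CCIT} is then our $\Loc_\sigma$.

\begin{theorem}[\cite{CCIT}]\label{thm:affine}
Let $f_\sigma$ be given by \eqref{eq:std}. There is a formal map
$t_\sigma(y)=\sum_vy_{\sigma,v}\unit_{\sigma,v}+O(y^2)$ such that the vectors
$\Loc_\sigma(x^v\vol)$, $v\in\Bx(\sigma)$, are a basis of
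$M_\sigma(t_\sigma(y),z)H_\sigma[z][\![y]\!]$. For these forms,
\begin{equation}\label{eq:pair}
P_\sigma(\Omega_1,\Omega_2)
=\bigl(\Loc_\sigma(\Omega_1)|_{z\to-z},\,\Loc_\sigma(\Omega_2)\bigr).
\end{equation}
\end{theorem}

\begin{proposition}\label{pro:vertex}
For any model there is $t_\sigma\in H_\sigma\otimes\m$, depending only on
$f_\sigma$, such that the image of $\Loc_\sigma$, expanded at $z=0$, generates
$M_\sigma(t_\sigma,z)H_\sigma[\![z]\!]_\Lambda$. Equation \eqref{eq:pair} holds
on all of $H^n(\cK(\cO_\sigma))$.
\end{proposition}

\begin{proof}
The $x^v$ with $v\in\Bx(\sigma)$ are a basis of $\K[\bN]$ modulo the ideal
generated by the elements $\partial_iF_\sigma^0=x^{b_i}-u_i^\sigma$. Suppose that
$f_\sigma$ has the form \eqref{eq:std} modulo $\m^p$, for some
$y_{\sigma,v}\in\m$. Modulo $\m^{p+1}$, the error is a combination of the $x^v$
plus a term $V(F^0_\sigma)$, where $V$ is a vector field with coefficients in
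$\m^p\cO_\sigma$. The automorphism $\exp(-V)$ removes the last term. By
induction, an automorphism congruent to the identity brings $F_\sigma$ to the
form given by \eqref{eq:std}. It preserves $P_\sigma$, and it preserves
$\Loc_\sigma$ by Lemma \ref{lem:Cartan}. So we may assume \eqref{eq:std}.

After localizing $\K[z]$ at $z=0$, the forms $x^v\vol$ generate
$H^n(\cK(\cO_\sigma))$. Indeed this holds modulo $\m$, because none of the poles
\eqref{eq:poles} is at $z=0$, and $\m$ is nilpotent. Both assertions now follow
from Theorem \ref{thm:affine}. The element $t_\sigma$ is unique, because
$M_\sigma(t_\sigma,z)\unit=\unit+t_\sigma/z+\cdots$ is the only vector of the
form $\unit+O(z^{-1})$ in the module generated by the image.
\end{proof}

\subsection{Mirror isomorphism}

\begin{theorem}\label{thm:main}
Let $\frX$ be a toric Deligne--Mumford stack, and let $(Y,F)$ be any
Landau--Ginzburg model for $\frX$ over $\Lambda$. There are a mirror map
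$\tau\in H\otimes\m$ and a $\K[z]_\Lambda$-linear isomorphism
\[
\Theta\colon\GM(F)\longrightarrow H[z]_\Lambda,\qquad
\Loc=M(\tau,z)\circ\Theta,
\]
with the following properties.
\begin{enumerate}
\item The operators $z\nabla_{\partial,\xi}$ preserve $\GM(F)$, and $\Theta$
carries them to the pull-back
$z\partial+(\partial\tau+\xi)\,\star_\tau$ of the quantum connection.
\item $P(\Omega_1,\Omega_2)=\bigl(\Theta(\Omega_1)|_{z\to-z},\Theta(\Omega_2)\bigr)$.
\item If the model is homogeneous, then $\Gr^{\rm B}$ preserves $\GM(F)$,
$\Theta\circ\Gr^{\rm B}=\Gr^{\rm A}\circ\Theta$, and $\Gr^{\rm A}\tau=\tau$.
\item The element $\tau$ does not depend on the gluing maps
$\varphi_{\sigma\rho}$. For the standard model, $y\mapsto\tau$ is an invertible
change of variables over $\K[\![Q]\!]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=(t_\sigma)$ be as in Proposition \ref{pro:vertex}, and define $\tau$ by
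$t(\tau)=t$. By Propositions \ref{pro:neck}, \ref{pro:vertex} and \ref{pro:A},
\[
\Loc(\GM(F))\subset\cT(t)=M(\tau,z)H[z]_\Lambda.
\]
So $\Theta=M(\tau,z)^{-1}\Loc$ maps $\GM(F)$ to $H[z]_\Lambda$. By Proposition
\ref{pro:free} it is a map of free modules and an isomorphism modulo $\m$, hence
an isomorphism. In particular $\Loc$ is injective. As each $\Loc_\sigma$ is
injective, restriction identifies $\GM(F)$ with the collections of vertex classes
whose images lie in $\cT(t)$.

Parts (1) and (2) follow by comparing \eqref{eq:Loc} and \eqref{eq:pair} with
\eqref{eq:M}.

For (3), we check that $\Gr^{\rm A}$ preserves $\cT(t)$. It preserves (C1),
because $z-z_d$ is homogeneous. The function $\gamma(u,a)$ has degree
$\lfloor a\rfloor$, and $Q_\rho^d$ has degree $\sum_i\delta_i$. So
$Q_\rho^dC_{\sigma\rho}(k)$ has degree
$1+\sum_i\langle k_i^{\sigma'}\rangle-\sum_i\langle k_i^\sigma\rangle$, and (C2)
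is preserved. Condition (C3) is preserved by \eqref{eq:Loc} and Proposition
\ref{pro:vertex}. For $\alpha\in H$, the vector
$\Gr^{\rm A}M\alpha-M\Gr^{\rm A}\alpha$ therefore lies in $\cT(t)$. Its
polynomial part is zero, so it vanishes. With \eqref{eq:Loc} this gives the
assertions about $\Gr^{\rm B}$. Taking $\alpha=\unit$ gives
$\Gr^{\rm A}\tau=\tau$.

Part (4) holds because $t$ depends only on the $f_\sigma$, and because the maps
$y\mapsto(t_\sigma(y))$ and $\tau\mapsto t(\tau)$ are invertible.
\end{proof}

\section{Convex fans and GKM manifolds}\label{sec:convex}

In this section we compare Theorem \ref{thm:main} with the theorem of
\cite{CCIT}, and then apply its proof to non-toric targets.

\subsection{Fans with convex support}
Suppose that $|\Sigma|$ is convex. For $k\in\bN\cap|\Sigma|$ and a general point
$p\in|\Sigma|$, the ray $p+\R_{\ge0}k$ stays in $|\Sigma|$ and avoids the cones of
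codimension two. Let $q(p,k)$ be the product of $Q_\rho^{|\pi(k)|}$ over the
facets $\rho$ that it crosses. Let $\Nov$ be the quotient of $\C[\![Q]\!]$ by the
relations $q(p,k)=q(p',k)$, where $p$ and $p'$ lie either in the same cone, or in
two cones that share a facet on which $\pi(k)=0$. We write $q(\sigma,k)\in\Nov$
for the common value when $p\in\sigma$. It equals $1$ if $k\in\sigma$, and lies
in the maximal ideal otherwise.

If $\rho=\sigma\cap\sigma'$ and $\pi(k)\le0$, then
$q(\sigma,k)=Q_\rho^{-\pi(k)}q(\sigma',k)$. Apply this, or the same relation with
$\sigma$ and $\sigma'$ exchanged, to each member of a finite family
$l_a\in\bN\cap|\Sigma|$ with sum $l$. We obtain
\begin{equation}\label{eq:q}
\prod_aq(\sigma,l_a)=Q_\rho^{-\pi(l)}\prod_aq(\sigma',l_a)
\qquad\text{if }\pi(l)\le0.
\end{equation}
By convexity, the $n$-dimensional cones that contain a given cone are connected
through facets that contain it.

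Define $\vartheta_k=(q(\sigma,k)x^k)_\sigma$. Applying \eqref{eq:q} along a ray
in the direction $k+l$, and then across facets that contain $k+l$, we find that
\[
\vartheta_k\vartheta_l=q(\sigma,k)\,q(\sigma,l)\,\vartheta_{k+l}
\qquad\text{for any }\sigma\ni k+l.
\]
Choose a finite set $S\subset\bN\cap|\Sigma|$ containing the $b_i$. Let
$\Lambda_0$ be the ring of power series over $\Nov$ in the variables $y_{b_i}-1$
and $y_l$, $l\in S\setminus\{b_1,\dots,b_m\}$. The affine mirror is the formal
spectrum of the completed algebra
$\widehat\bigoplus_k\Lambda_0\vartheta_k$, with potential
$f-\chi\cdot\log x$, where $f=\sum_{l\in S}y_l\vartheta_l$. Its Gauss--Manin
system in the sense of \cite[\S4.4]{CCIT} is
\[
\GM^{\rm aff}=\widehat{\bigoplus_k}\,\Lambda_0[z]\,\vartheta_k\vol,
\]
on which $\chi_i$ acts as $zx_i\partial_{x_i}+x_i\partial_{x_i}f$.

\begin{theorem}\label{thm:convex}
If $|\Sigma|$ is convex, then there are a mirror map
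$\tau\in H^*_{\CR,\T}(\frX)\widehat\otimes\Lambda_0$ and an $R_\T[z]$-linear and
$\Lambda_0$-linear isomorphism
\[
\GM^{\rm aff}\cong H^*_{\CR,\T}(\frX)[z]\,\widehat\otimes\,\Lambda_0
\]
that matches the connections, gradings and pairings.
\end{theorem}

\begin{proof}
Take the model over $\Lambda=\K\widehat\otimes\Lambda_0$ given by $f_\sigma=f|_\sigma$
and \eqref{eq:h}. Consider a second copy of the neck ring, with monomials
$x_\sigma^k$ and $x_{\sigma'}^k$. Each $\vartheta_k$ belongs to it, by
\eqref{eq:q} for an inner facet and by convexity for an outer one. The element
$g=(f-\sum_{j\in\rho}x^{b_j})/\kappa$ vanishes on $Z_\rho$ modulo $\m$. So
$X^k=x^ke^{-\pi(k)g}$ is an isomorphism between the two copies, and it preserves
logarithmic forms. Thus the $\vartheta_k\vol$ are global forms on $Y$, and we
have an $R_\T$-linear map $\GM^{\rm aff}\to\GM(F)$.

We next compute $\Loc(\vartheta_k\vol)$. Consider those $\lambda\in\Q^S$ for
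which $k+\sum_l\lambda_l\,l=0$ in $\bN_\Q$ and for which
$I(\lambda)=\{l:\lambda_l\notin\Z_{\ge0}\}$ consists of the generators $b_i$ of a
cone. For $\sigma\supset I(\lambda)$ put
\[
q(\lambda)=q(\sigma,k)\prod_{l\notin I(\lambda)}q(\sigma,l)^{\lambda_l}.
\]
This does not depend on $\sigma$, by \eqref{eq:q} applied across the facets that
contain $I(\lambda)$. Put $v(\lambda)=k+\sum_l\lceil\lambda_l\rceil\,l$. Set
$u_{b_i}=u_i$, and $u_l=0$ for the other elements of $S$. Then
\begin{equation}\label{eq:I}
\Loc(\vartheta_k\vol)=\prod_iy_{b_i}^{u_i/z}\sum_\lambda
q(\lambda)\,y^\lambda\prod_{l\in S}\gamma(u_l,-\lambda_l)\,\unit_{v(\lambda)},
\end{equation}
where $\unit_{v(\lambda)}$ is the identity class of the corresponding sector of
$\frX$. To verify this, restrict to $\sigma$. The terms with
$I(\lambda)\not\subset\sigma$ vanish. The others come from expanding the
exponential in $\Loc_\sigma$, since $\gamma(0,-a)=1/(a!\,z^a)$ for
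$a\in\Z_{\ge0}$ and, by the binomial series,
\[
\Mel_\sigma\bigl(e^{(y-1)x^{b_i}/z}x^l\vol\bigr)
=y^{u_i^\sigma/z-l_i^\sigma}\Mel_\sigma(x^l\vol).
\]

Write $H_\T=H^*_{\CR,\T}(\frX)$. By the Stanley--Reisner description of each
sector \cite{BDP}, $H_\T$ embeds in $H$ and has a $\C$-basis
$\prod_iu_i^{\lfloor k_i^\sigma\rfloor}\unit_v$ indexed by
$k\in\bN\cap|\Sigma|$. Here $\sigma\ni k$, and $v\in\Bx(\sigma)$ represents $k$.
The series \eqref{eq:I} has coefficients in $H_\T(\!(z^{-1})\!)$. Modulo $\m$ it
equals $\prod_i\gamma(u_i,k_i^\sigma)\unit_v$, and these elements form a
$\C[z]$-basis of $H_\T[z]$. So taking the polynomial part of $\Loc$ is a
bijection from $\GM^{\rm aff}$ to $H_\T[z]\widehat\otimes\Lambda_0$.

By Proposition \ref{pro:A}, it follows that $M(\tau,z)\alpha$ lies in
$\Loc(\GM^{\rm aff})$ for each $\alpha\in H_\T$. Hence $\tau$, $M$ and $M^{-1}$
are defined over $R_\T$. Therefore $\Theta=M^{-1}\Loc$ maps $\GM^{\rm aff}$ to
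$H_\T[z]\widehat\otimes\Lambda_0$. It is bijective, because it is so modulo $\m$.
The compatibilities are those of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Let $\frX$ be semi-projective, and let $\Psi$ be the piecewise linear function
that equals $k\mapsto k^\sigma$ on $\sigma$. When a ray in the direction $k$
crosses $\rho$, the vector $k^\sigma\in\Q^m$ changes by $|\pi(k)|\,[C_\rho]$. So
the specialization $Q_\rho\mapsto Q^{[C_\rho]}$ sends $q(p,k)$ to
$Q^{\Psi(k)-k^\sigma}$ for $p\in\sigma$, and factors through $\Nov$. It sends
$\vartheta_k$ to the function $w_k$ of \cite{CCIT}, and Theorem \ref{thm:convex}
becomes \cite[Theorem 1.1]{CCIT}.
\end{remark}

\begin{example}\label{ex:pole}
Convexity cannot be dropped from Theorem \ref{thm:convex}. Let $\frX$ be the
total space of $\cO(1)$ over $\PP^1$. Let $C$ be the zero section, $u$ its class,
and $\lambda,\lambda'$ the restrictions of $u$ to the fixed points. The weights
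of $H^0(\cO(1))$ are $\lambda$ and $\lambda'$, so
$\langle u,u,\alpha\rangle_1=(\lambda\lambda')^{-1}\int_C\alpha$. At $\tau=0$
this gives
\[
u\star u=u^2+\frac{Q\,u}{\lambda\lambda'}+O(Q^2).
\]
Thus the quantum connection is not defined over $R_\T$. Theorem \ref{thm:main}
applies, and the mirror has a single neck \eqref{eq:sew}, with $a_1=1$.
\end{example}

\subsection{GKM manifolds}
A \emph{GKM manifold} is a smooth variety $X$, not necessarily compact, with a
torus action that has finitely many fixed points and pairwise linearly
independent tangent weights at each of them. Every compact invariant curve is
then a $\PP^1$ joining two fixed points.

To a fixed point $\sigma$ we attach a lattice $\bN_\sigma$ with one basis vector
$b_i$ for each tangent weight $u_i^\sigma$, and put
$\chi=\sum_iu_i^\sigma b_i$. The normal bundle of a compact invariant curve from
$\sigma$ to $\sigma'$ splits equivariantly as $\bigoplus_{j\ge1}\cO(a_j)$, with
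$u_j^{\sigma'}=u_j^\sigma-a_ju_0^\sigma$. We identify $\bN_{\sigma'}$ with
$\bN_\sigma$ by matching the $b_j$ for $j\ge1$ and putting
\[
b_{0'}=-b_0-\sum_{j\ge1}a_jb_j.
\]
This identification preserves $\chi$. The remaining tangent directions are
treated as outer facets. Definition \ref{def:LG} and the standard model now make
sense for $X$. The identifications may reverse orientation around a loop, so we
tensor $\Omega_Y^\bullet$ with the local system of orientations of the
$\bN_\sigma$. The forms $\vol$ and $\vol_X$ are then defined without choices.

\begin{theorem}\label{thm:GKM}
Theorem \ref{thm:main} holds for every GKM manifold.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} compares lattices only across one facet at a
time. Of the weights it uses only that they are non-zero and pairwise independent
at each fixed point. In Proposition \ref{pro:A}, the contribution of a cover
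depends only on the restriction of $TX$ to the curve, and this agrees with the
restriction in the toric variety defined by the two adjacent cones. Theorem
\ref{thm:affine} is needed only for $\C^n$. There
$\Loc_\sigma(\vol)=e^{y/z}=M_\sigma(y,z)\unit$, and the only denominators in
\eqref{eq:pair} are the $u_i^\sigma$, so it specializes to any non-zero weights.
The proof therefore applies without change.
\end{proof}

\section{Convergence}\label{sec:conv}

Let $\frX$ again be any toric Deligne--Mumford stack. Let
$U\subset\operatorname{Lie}\T$ be the dense open set on which, for each $\sigma$,
the weights $u_i^\sigma$, $i\in\sigma$, are non-zero and no two of them have a
real ratio.

\begin{theorem}\label{thm:conv}
The structure constants of $\star_\tau$ are holomorphic functions of
$(\chi,Q,\tau)$ near $U\times\{0\}$. The mirror map of the standard model is a
holomorphic function of $(\chi,Q,y)$ near $U\times\{0\}$.
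\end{theorem}

\begin{proof}
Let $\chi$ range over a relatively compact open subset of $U$. The letter $c$
denotes constants that depend only on this subset. We use $t=t(\tau)$ as
co-ordinates.

By \cite[Theorem 7.2, Corollary 7.3]{CCIT}, the map $t_\sigma(y)$ and the quantum
product of $\frX_\sigma$ converge near the origin when $\chi$ is small. By
homogeneity the same is true for $\chi$ in any bounded set. The differential
equation for $M_\sigma$ and Gronwall's inequality then give
\begin{equation}\label{eq:est1}
\|M_\sigma(t_\sigma,z_d)^{\pm1}\|\le c^d
\end{equation}
for small $t_\sigma$. The same bound holds for $M_{\sigma'}$ at $z_d$.

Let $C_{\sigma\rho d}\colon H_{\sigma'}\to H_\sigma$ be the matrix formed by the
coefficients $C_{\sigma\rho}(k)$ with $\pi(k)=-d$. In \eqref{eq:Cprod} the
indices $i\in\rho$ give $O(d)$ factors. Each is $u_i^\sigma$ plus a bounded real
multiple of $\kappa$, and so is bounded above and away from zero. The indices $0$
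and $0'$ give factors $\pm1/(a!\,z_d^a)$ with $0\le a\le d$, and
$d^a/a!\le e^d$. Hence
\begin{equation}\label{eq:est2}
\|C_{\sigma\rho d}\|\le c^d.
\end{equation}

Let $p_\sigma\colon H\to H_\sigma$ be the projection, and put
$R_\sigma(z)=M_\sigma^{-1}p_\sigma M$. By Proposition \ref{pro:A} its
coefficients are rational functions, regular at $z=0$, and
$R_\sigma(\infty)=p_\sigma$. So (C1) and (C2) give
\begin{equation}\label{eq:R}
\begin{gathered}
R_\sigma(z)=p_\sigma+\sum_{\rho,d}\frac{A_{\sigma\rho d}}{z-z_d},\\
A_{\sigma\rho d}=Q_\rho^d\,M_\sigma(t_\sigma,z_d)^{-1}\,C_{\sigma\rho d}\,
M_{\sigma'}(t_{\sigma'},z_d)\,R_{\sigma'}(z_d).
\end{gathered}
\end{equation}
The point $z_d$ lies on the ray $\R_{>0}u_{0'}^{\sigma'}$, whereas the poles of
$R_{\sigma'}$ lie on the rays $\R_{<0}u_i^{\sigma'}$. By the definition of $U$,
its distance from all of them is at least $1/(cd)$.

Together with \eqref{eq:est1} and \eqref{eq:est2}, this shows that \eqref{eq:R}
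is a fixed point equation for an affine map of the Banach space of absolutely
summable families $(A_{\sigma\rho d})$. The linear part of this map has norm at
most $\sum_{\sigma,\rho,d}(c\,|Q_\rho|)^d$. For small $Q$ the map is a
contraction, and its fixed point is holomorphic in $(\chi,Q,t)$. The formal
solution of \eqref{eq:R} is unique, and so is the Taylor series of this fixed
point.

Write $M=1+M_1/z+\cdots$ and $M_\sigma=1+M_{\sigma,1}/z+\cdots$. Then
\[
p_\sigma M_1=M_{\sigma,1}\,p_\sigma+\sum_{\rho,d}A_{\sigma\rho d}
\]
is holomorphic. Hence $\tau=M_1\unit$ is holomorphic in $(\chi,Q,t)$, and
composing with $t_\sigma(y)$ proves the assertion about the mirror map. Since
$\tau=t$ at $Q=0$, the inverse function theorem shows that $M_1$ is holomorphic
in $(\chi,Q,\tau)$. Finally, $\alpha\,\star_\tau=\partial_\alpha M_1$ by
\eqref{eq:M}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} E.~Bifet, C.~De Concini and C.~Procesi, \emph{Cohomology of regular
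embeddings}, Adv. Math. \textbf{82} (1990), 1--34.

\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of
toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem{Brown} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations},
Int. Math. Res. Not. IMRN (2014), 5437--5482.

\bibitem{CCIT:twisted} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng,
\emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J.
\textbf{147} (2009), 377--438.

\bibitem{CCIT:mirror} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{A
mirror theorem for toric stacks}, Compos. Math. \textbf{151} (2015), 1878--1912.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng,
\emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom.
\textbf{114} (2020), 41--115. Numbering follows arXiv:1606.07254.

\bibitem{Giv:elliptic} A.~Givental, \emph{Elliptic Gromov--Witten invariants and
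the generalized mirror conjecture}, Integrable systems and algebraic geometry,
World Scientific, 1998, 107--155.

\bibitem{Giv:toric} A.~Givental, \emph{A mirror theorem for toric complete
intersections}, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem{Giv:symp} A.~Givental, \emph{Symplectic geometry of Frobenius
structures}, Frobenius manifolds, Vieweg, 2004, 91--112.

\bibitem{GW} E.~Gonz\'alez and C.~Woodward, \emph{Quantum cohomology and toric
minimal model programs}, arXiv:1207.3253.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log
Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122}
(2015), 65--168.

\bibitem{GHS} M.~Gross, P.~Hacking and B.~Siebert, \emph{Theta functions on
varieties with effective anti-canonical class}, Mem. Amer. Math. Soc.
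\textbf{278} (2022).

\bibitem{Iri:big} H.~Iritani, \emph{A mirror construction for the big equivariant
quantum cohomology of toric manifolds}, arXiv:1503.02919.

\bibitem{Iri:global} H.~Iritani, \emph{Global mirrors and discrepant
transformations for toric Deligne--Mumford stacks}, SIGMA \textbf{16} (2020),
032.

\bibitem{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu and J.~Zhou, \emph{A mathematical
theory of the topological vertex}, Geom. Topol. \textbf{13} (2009), 527--621.

\bibitem{Liu} C.-C.~M.~Liu, \emph{Localization in Gromov--Witten theory and
orbifold Gromov--Witten theory}, Handbook of moduli, Vol.~II, International
Press, 2013, 353--425.

\bibitem{LS} C.-C.~M.~Liu and A.~Sheshmani, \emph{Stacky GKM graphs and orbifold
Gromov--Witten theory}, Asian J. Math. \textbf{24} (2020), 855--902.

\bibitem{Milanov} T.~Milanov, \emph{Convergence of the big $J$-function of a GKM
manifold}, arXiv:2611.23650.

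\end{thebibliography}

\end{document}
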